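\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[The sharp improved fractional Hardy inequality]{The sharp form of the improved fractional Hardy inequality, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1<p$ and $ps\ne N$, and let $h_s$ be the deficit in the sharp fractional Hardy inequality. For $2\le p<N/s$, Abdellaoui and Bentifour showed that on a bounded domain $h_s$ controls the seminorm with kernel $|x-y|^{-N-qs}$, $q<p$. For every $p>1$ we obtain:
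\begin{enumerate}
\item The endpoint $q=p$, with an infinite series of iterated logarithmic weights and the best constant in each term.
\item A reduction of the inequality with an arbitrary radially nonincreasing kernel of bounded support to a linear Hardy inequality on a half-line. The necessary and the sufficient condition have the same explicit constant, and differ only by a fixed translation of the half-line.
\item The exact asymptotics of the best constant of Abdellaoui and Bentifour as $q\to p$, and a characterization of all measures $\nu$ such that $h_s(u)$ controls $\int\|u(\cdot+z)-u\|_p^p\,d\nu(z)$.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

In \cite{FS}, Frank and Seiringer computed the largest constant $\Lambda=\Lambda_{N,p,s}$ such that
\begin{equation}\label{hardy}
h_s(u):=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy-\Lambda\int_{\R^N}\frac{|u|^p}{|x|^{ps}}\,dx\ge0
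\end{equation}
for all $u\in\cD(\R^N)$. Here, for an open set $\Omega$, we write $\cD(\Omega)=C_0^\infty(\Omega)$ if $ps<N$ and $\cD(\Omega)=C_0^\infty(\Omega\setminus\{0\})$ if $ps>N$. Functions are real valued. The following improvement is due to Abdellaoui, Peral and Primo \cite{APP} for $p=2$, and to Abdellaoui and Bentifour \cite{AB} for $p>2$.

\begin{Theorem}[\cite{AB,APP}]\label{th:AB}
Suppose that $2\le p<N/s$, $1<q<p$, and $\Omega$ is a bounded domain. For some $C>0$,
\begin{equation}\label{eq:AB}
h_s(u)\ge C\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{N+qs}}\,dx\,dy,\qquad u\in\cD(\Omega).
\end{equation}
\end{Theorem}

For $p=2$, a related bound by Sobolev norms of lower order appears in Frank \cite{Fr}, and Tzirakis \cite{Tz} obtained logarithmically weighted Lebesgue norms as remainders. Remainders of ground state type for $1<p<2$ were found by Dyda and Kijaczko \cite{DK} and, on graphs, by Fischer \cite{Fi}. Banerjee, Ganguly and Sahu \cite{BGS} recently proved stability estimates for \eqref{hardy} in Lorentz spaces.

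More is known in the local case. After the work of Brezis and V\'azquez \cite{BV}, optimal series of iterated logarithmic potentials were found by Filippas and Tertikas \cite{FT} for $p=2$, and by Barbatis, Filippas and Tertikas \cite{BFT} for all $p>1$. Wang and Willem \cite{WW} obtained a logarithmically weighted gradient as a remainder.

Our aim is to determine which kernels can stand on the right of \eqref{eq:AB}, and with which constants. From now on
\[
N\ge1,\qquad 0<s<1,\qquad 1<p<\infty,\qquad \alpha:=\frac{N-ps}{p}\neq0 .
\]
For $p=1$ and $0\in\Omega$ there is no such remainder, since symmetric decreasing functions give equality in \eqref{hardy}; see \cite{FS}. With any $\omega\in\Sp$, put
\[
k(\ell)=\int_{\Sp}\frac{d\omega'}{(2\cosh\ell-2\,\omega\cdot\omega')^{\frac{N+ps}2}},\qquad
J(\ell)=\frac{2(p-1)}p\Big|2\sinh\frac{\alpha\ell}2\Big|^{p-2}k(\ell).
\]
The formula of \cite{FS} reads $\Lambda=\int_\R|2\sinh(\alpha\ell/2)|^pk(\ell)\,d\ell$. We define
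\begin{equation}\label{const}
A=\int_\R\ell^2J(\ell)\,d\ell,\qquad \kappa=\frac A\Lambda,\qquad
b=\frac{2-p}{3pA}\int_\R\ell^3\coth\Big(\frac{\alpha\ell}2\Big)J(\ell)\,d\ell .
\end{equation}
These integrals converge because $k(\ell)=O(|\ell|^{-1-ps})$ at $0$, $k(\ell)=O(e^{-(N+ps)|\ell|/2})$ at infinity, and $p|\alpha|<N+ps$.

Let $X_1(r)=(1-\log r)^{-1}$ on $(0,1]$, $X_{j+1}=X_1\circ X_j$ and $\Pi_j=X_1\cdots X_j$. Let $d=d(x,y)$ be either of the two functions $|x-y|$ and $|x|+|y|$. Our first result is the endpoint of Theorem \ref{th:AB}.

\begin{Theorem}\label{th:series}
There is $D_0=D_0(N,p,s)>1$ such that, if $|\Omega|\le|B_R|$ and $D\ge D_0R$, then for all $u\in\cD(\Omega)$,
\begin{equation}\label{series}
h_s(u)\ge\frac\kappa4\sum_{j=1}^\infty\ \iint\limits_{\{d<R\}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,\Pi_j^2\Big(\frac{d(x,y)}D\Big)\,dx\,dy .
\end{equation}
If $0\in\Omega$, every constant is optimal. That is, for each $n\ge1$ the inequality becomes false when the coefficient of the $n$-th term is increased, even if the later terms are dropped and the integrals are restricted to $\Omega\times\Omega$.
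\end{Theorem}

For bounded $\Omega$ and large $R$, the first term alone gives \eqref{eq:AB} for all $q<p$, now including the ranges $1<p<2$ and $ps>N$.

Theorem \ref{th:series} comes from a general criterion. We call $W:(0,\infty)\to[0,\infty)$ an \emph{$R$-weight} if $W=0$ on $[R,\infty)$ and $r^{-N-ps}W(r)$ is nonincreasing, and we set
\[
\cE_W(u;U)=\int_U\int_U\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,W(d(x,y))\,dx\,dy .
\]
For $d=|x-y|$ this covers every radially nonincreasing kernel that vanishes outside $B_R$. Put
\[
\tau(t)=t+b\log(1+t),\qquad t\ge0 .
\]
For $\theta\in\R$, consider the one-dimensional inequality
\begin{equation*}\tag{$H_\theta$}
\int_0^\infty\zeta\big(\tau(t)+\theta\big)^2\,W(Re^{-t})\,dt\le\kappa\int_0^\infty\zeta'(r)^2\,dr\quad\text{for all }\zeta\in C_0^\infty(0,\infty),
\end{equation*}
where $\zeta$ is extended by zero to $\R$.

\begin{Theorem}\label{th:main}
There is $T_*=T_*(N,p,s)>0$ such that the following holds for every $R>0$ and every $R$-weight $W$.
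\begin{enumerate}
\item If $(H_{T_*})$ holds and $|\Omega|\le|B_R|$, then $h_s(u)\ge\cE_W(u;\R^N)$ for all $u\in\cD(\Omega)$.
\item If $h_s(u)\ge\cE_W(u;B_R)$ for all radial $u\in C_0^\infty(B_R\setminus\{0\})$, then $(H_{-T_*})$ holds.
\end{enumerate}
\end{Theorem}

No multiplicative constant is lost in either direction. Neither $\kappa$ nor $b$ can be replaced by another number, as Theorem \ref{th:mod} will show. Note that $b$ has the sign of $2-p$. We do not compute $T_*$ or $D_0$.

As an application, when $\Omega$ is bounded and contains the origin, we show that the best constant $C(q)$ in \eqref{eq:AB} satisfies
\[
C(q)\sim\tfrac14\,\kappa\,j_0^2\,s^2(p-q)^2\qquad\text{as }q\uparrow p,
\]
where $j_0$ is the first positive zero of the Bessel function of order $0$. We also characterize the admissible translation invariant kernels without any symmetry or monotonicity assumption. In that generality we do not determine the best constant.

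Section \ref{sec:main} contains the proofs of Theorems \ref{th:main} and \ref{th:series}. As in \cite{FS,AB}, they rest on a Picone identity. The comparison function in that identity is adapted to $u$: it is built from the least concave majorant of an averaged modulus of continuity of $u$. The applications are in Section \ref{sec:appl}.

We write $a^{\langle r\rangle}=|a|^r\operatorname{sign}a$. The following standard estimate will be used throughout; see \cite{DK,Fi} for close variants.

\begin{Lemma}\label{alg}
For $a,z\in\R$, not both zero, $\Theta(a,z):=|a+z|^p-|a|^p-pa^{\langle p-1\rangle}z$ satisfies
\[
c_p\big(|a+z|^{p/2}-|a|^{p/2}\big)^2\le\Theta(a,z)\le C_p\,z^2(|a|+|z|)^{p-2}.
\]
\end{Lemma}

Indeed, $\Theta=p(p-1)z^2\int_0^1(1-r)|a+rz|^{p-2}dr$ is comparable to $z^2(|a|+|z|)^{p-2}$, while
$\big||a+z|^{p/2}-|a|^{p/2}\big|\le\frac p2|z|\int_0^1|a+rz|^{p/2-1}dr\le C|z|(|a|+|z|)^{p/2-1}$.

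\section{Auxiliary statements and proof of the main results}\label{sec:main}

Let $\sigma=|\Sp|$. We use the coordinates $x=e^{-t}\omega$, $y=e^{-t-\ell}\omega'$, in which
\begin{equation}\label{polar}
\frac{|x|^{-p\alpha}\,dx\,dy}{|x-y|^{N+ps}}=\frac{e^{-p\alpha\ell/2}\,dt\,d\ell\,d\omega\,d\omega'}{(2\cosh\ell-2\,\omega\cdot\omega')^{\frac{N+ps}2}},\qquad
\frac{|x|^{-p\alpha}\,dx}{|x|^{ps}}=dt\,d\omega .
\end{equation}

Let $T\ge T_0$ be a parameter, where $T_0=T_0(N,p,s)$ is large. The letters $c,C$ denote positive constants that depend only on $N,p,s$. \emph{In particular they do not depend on $T$ or on the function $g$ below.} We write $O_*(1)$ for a function of $t$ whose norms in $L^1(\R)$ and $L^\infty(\R)$ are at most $C$.

Let $\cG_T$ be the set of concave functions $g$ on $[0,\infty)$ which are eventually constant and satisfy $g(r)=r$ on $[0,T]$. For such $g$, the measure $-g''$ is a probability measure on $[T,\infty)$, and $\int g\,d(-g'')=\int_0^\infty g'^2$. This class arises from the following elementary fact.

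\smallskip
(M) Let $z\ge0$, $z\not\equiv0$, be upper semicontinuous on $[0,\infty)$, vanish on $[0,T)$ and tend to $0$ at infinity. Then its least concave majorant $g$ is a positive multiple of an element of $\cG_T$, and $-g''$ is carried by $\{g=z\}$.
\smallskip

Indeed, $g$ is linear up to a maximum point of $z(r)/r$, constant beyond a maximum point of $z$, and locally affine where $g>z$.

Given $g\in\cG_T$, define for $t\ge0$
\[
\tau_T(t)=T+t+b\log(1+t/T),\qquad G_0(t)=g(\tau_T(t)),\qquad n(t)=g'(\tau_T(t)),
\]
and put $G_0=T$, $n=0$ for $t<0$. For $T_0\ge\max\{1,2|b|\}$ we have
\begin{equation}\label{tau}
\tfrac12\le\tau_T'\le\tfrac32,\qquad \tfrac12\le\frac{\tau_T}{T+t}\le\tfrac32,\qquad |\tau_T'-1|\le\frac C{\tau_T},\qquad |\tau_T-T-\tau|\le|b|\log T .
\end{equation}
In the sense of distributions,
\begin{equation}\label{G0}
G_0''=\tau_T'(0)\,\delta_0-\lambda-\frac{b\,n}{(T+t)^2},
\end{equation}
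where the measure $\lambda\ge0$ on $[0,\infty)$ is $\tau_T'$ times the image of $-g''$ under $\tau_T^{-1}$. Since $G_0\le\tau_T$ on $[0,\infty)$, \eqref{tau} gives
\begin{equation}\label{lambda}
\lambda(\R)\le2,\qquad \Big|\int G_0\,d\lambda-\int_0^\infty g'^2\Big|\le C .
\end{equation}

Fix an even $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and set
\[
G=\chi*G_0,\qquad \phi(x)=|x|^{-\alpha}G(t)^{2/p}.
\]
Then $G\ge T$, $0\le G'\le2$, $|G-G_0|\le2$ and $G''=O_*(1)$. For large $T_0$ it follows that
\begin{equation}\label{slow}
\frac1{1+|\ell|}\le\frac{G(t+\ell)}{G(t)}\le1+|\ell|,\qquad
\frac2p\Big|\log\frac{G(t+\ell)}{G(t)}\Big|\le\frac{|\alpha\ell|}2 .
\end{equation}

We first compute the fractional $p$-Laplacian of $\phi$. Define $V$ by
\begin{equation}\label{defV}
\Lambda+V(t)=\lim_{\e\to0}\ 2|x|^{ps}\int_{\{|\ell|>\e\}}\Big(1-\frac{\phi(y)}{\phi(x)}\Big)^{\langle p-1\rangle}\frac{dy}{|x-y|^{N+ps}} .
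\end{equation}

\begin{Lemma}\label{lem:V}
The limit \eqref{defV} exists, and the truncated expressions are bounded uniformly in $t$ and $\e\in(0,1)$. There is an even function $P$, independent of $T$ and $g$, with $0\le P(t)\le Ce^{-c|t|}$ and $\int P=A$, such that
\begin{equation}\label{V}
G^2V=G\,(P*\lambda)-\tau_T'(0)\,GP+E,\qquad E=O_*(1).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: Taylor coefficients.} By \eqref{polar}, the truncated expression in \eqref{defV} equals $\int_{|\ell|>\e}\Psi_\ell(\xi)\,d\ell$, where
\[
\xi=\frac{G(t+\ell)}{G(t)}-1,\qquad
\Psi_\ell(\xi)=2\big(1-e^{\alpha\ell}(1+\xi)^{2/p}\big)^{\langle p-1\rangle}e^{-p\alpha\ell/2}k(\ell).
\]
Differentiation in $\xi$ gives
\begin{equation}\label{Psi}
\Psi_\ell'(\xi)=-\frac{4(p-1)}p\,k(\ell)\,\Big|2\sinh\Big(\frac{\alpha\ell}2+\frac1p\log(1+\xi)\Big)\Big|^{p-2}.
\end{equation}
As a function of $\ell$, $\Psi_\ell(0)$ has even part $|2\sinh(\alpha\ell/2)|^pk(\ell)$. Moreover $\Psi_\ell'(0)=-2J(\ell)$ is even, $\Psi_\ell''(0)=-\frac{2(p-2)}p\coth(\frac{\alpha\ell}2)J(\ell)$ is odd, and $\Psi_\ell'''(0)+\Psi_\ell''(0)$ is even. Hence, for every number $\gamma$,
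\begin{equation}\label{coeff}
\mathrm{P.V.}\int_\R\ \sum_{j=0}^3\frac{\Psi_\ell^{(j)}(0)}{j!}(\gamma\ell)^j\,d\ell=\Lambda-Ab\,\gamma^3 .
\end{equation}

\emph{Step 2: expansion.} Let $\gamma=G'(t)/G(t)$ and $\Gamma_\ell(t)=\int_0^1|G''(t+r\ell)|\,dr$. Then $\Gamma_\ell=O_*(1)$ uniformly in $\ell$. Writing $G=G(t)$, we have
\[
|\xi|,\ |\gamma\ell|\le\frac{2|\ell|}G,\qquad |\xi-\gamma\ell|\le\frac{\ell^2\Gamma_\ell}G .
\]

Suppose that $|\ell|\le1$. By \eqref{Psi}, $|\Psi_\ell''|\le CJ(\ell)/|\ell|$ on $[-2|\ell|/T,2|\ell|/T]$. Thus
\[
\Psi_\ell(\xi)=\Psi_\ell(\gamma\ell)-2J(\ell)(\xi-\gamma\ell)+O\big(\ell^2J(\ell)\,\Gamma_\ell\,G^{-2}\big).
\]
We can write $\Psi_\ell(\gamma\ell)=\ell^{\langle p-1\rangle}k(\ell)F(\ell,\gamma)$ with $F$ smooth for $|\ell|\le1$, $|\gamma|\le2/T_0$, because $(1-e^{\alpha\ell}(1+\gamma\ell)^{2/p})/\ell$ is smooth and does not vanish there. The difference $F(\ell,\gamma)-F(-\ell,\gamma)$ and its $\gamma$-derivatives are $O(|\ell|)$, and $|\ell|^pk(\ell)$ is integrable. So, uniformly in $\e$,
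\[
\int_{\e<|\ell|\le1}\Psi_\ell(\gamma\ell)\,d\ell=\int_{\e<|\ell|\le1}\sum_{j=0}^3\frac{\Psi_\ell^{(j)}(0)}{j!}(\gamma\ell)^j\,d\ell+O(\gamma^4),
\]
and both integrals converge boundedly as $\e\to0$.

Suppose that $|\ell|>1$. By \eqref{slow} and \eqref{Psi}, $|\Psi_\ell^{(j)}|\le C|\ell|^CJ(\ell)$ between $0$ and $\xi$, for $1\le j\le4$. Also $|\xi^j-(\gamma\ell)^j|\le C|\ell|^{j+1}\Gamma_\ell G^{-2}$ for $2\le j\le4$. Taylor's formula gives
\[
\Psi_\ell(\xi)=\sum_{j=0}^3\frac{\Psi_\ell^{(j)}(0)}{j!}(\gamma\ell)^j-2J(\ell)(\xi-\gamma\ell)+O\big(|\ell|^CJ(\ell)(\gamma^4+\Gamma_\ell G^{-2})\big).
\]
Since $J$ decays exponentially, the first assertion of the lemma follows.

Taylor's formula for $G$ with integral remainder yields
\[
2\int_\R J(\ell)(\xi-\gamma\ell)\,d\ell=\frac{P_0*G''}G,\qquad P_0(r)=2\int_{|r|}^\infty(\ell-|r|)J(\ell)\,d\ell .
\]
Here $\int P_0=A$, and $P=P_0*\chi$ has the stated properties. Integrating the two expansions in $\ell$ and using \eqref{coeff}, we arrive at
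\[
G^2V=-G\,(P*G_0'')-Ab\,\frac{G'^3}G+O\Big(\frac{G'^4}{G^2}\Big)+O_*(1).
\]

\emph{Step 3: cancellation of the cubic term.} In view of \eqref{G0}, it remains to show that
\begin{equation}\label{cancel}
G\cdot P*\frac n{(T+t)^2}-A\frac{G'^3}G=O_*(1),\qquad \frac{G'^4}{G^2}=O_*(1).
\end{equation}
Expressions containing a factor $n$ are understood to vanish for $t<0$. If a function $F$ has total variation at most $C$, then $\|F(\cdot+r)-F\|_{L^1}\le C|r|$. Hence $\chi*F=F+O_*(1)$ and $P*F=AF+O_*(1)$.

In particular $G'=n\tau_T'+O_*(1)$. Concavity of $g$ gives $n/G_0\le1/\tau_T$. Together with \eqref{tau} and $|G-G_0|\le2$, this proves the second claim in \eqref{cancel}, and also
\[
\frac{G'^3}G=\frac{n^3}{G_0}+O_*(1).
\]
Next, $|G(t)-G_0(t')|\le2+2|t-t'|$, the function $G_0n(T+t)^{-2}$ has total variation at most $C$, and $G_0|(T+t)^{-2}-\tau_T^{-2}|\le C(T+t)^{-2}\log(1+t/T)$ for $t>0$. These three facts give
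\[
G\cdot P*\frac n{(T+t)^2}=P*\frac{G_0n}{(T+t)^2}+O_*(1)=A\frac{G_0n}{\tau_T^2}+O_*(1).
\]
Finally, on $(0,\infty)$ the function $w=G_0/\tau_T$ satisfies $n\le w\le1$ and $w'=-\tau_T'(w-n)/\tau_T$. Therefore
\[
0\le\frac{G_0n}{\tau_T^2}-\frac{n^3}{G_0}=\frac{n(w+n)}w\cdot\frac{w-n}{\tau_T}\le-4w'.
\]
The last function is bounded by $C$ and has integral at most $4$. This proves \eqref{cancel}.
\end{proof}

For $u\in\cD(\R^N)$ we put
\[
v=\frac u\phi,\qquad f(t)=\Big(\frac1\sigma\int_{\Sp}|v(e^{-t}\omega)|^p\,d\omega\Big)^{1/2},\qquad \bar f(t)=\int_t^{t+1}f,
\]
and
\begin{gather*}
\Phi(x,y)=|u(x)-u(y)|^p-(\phi(x)-\phi(y))^{\langle p-1\rangle}\big(\phi(x)|v(x)|^p-\phi(y)|v(y)|^p\big),\\
\cR=\int_{\R^N}\int_{\R^N}\frac{\Phi(x,y)}{|x-y|^{N+ps}}\,dx\,dy .
\end{gather*}
The next lemma is a form of the ground state representation of \cite{FS}.

\begin{Lemma}[Picone identity]\label{lem:pic}
If $\alpha\ell<0$, then $\vt:=\phi(y)/\phi(x)<1$ and
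\begin{equation}\label{Phi}
\begin{aligned}
\frac{\Phi(x,y)}{\phi(x)^p}={}&\Theta\big((1-\vt)v(x),\,\vt(v(x)-v(y))\big)\\
&+\vt(1-\vt)^{p-1}\,\Theta\big(v(x),\,v(y)-v(x)\big).
\end{aligned}
\end{equation}
In particular the symmetric function $\Phi$ is nonnegative. Moreover $\cR<\infty$ and
\begin{equation}\label{picone}
h_s(u)=\sigma\int_\R G^2Vf^2\,dt+\cR .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{slow}, $e^{-3|\alpha\ell|/2}\le\vt\le e^{-|\alpha\ell|/2}$. Both sides of \eqref{Phi} are equal to $|v(x)-\vt v(y)|^p-(1-\vt)^{p-1}(|v(x)|^p-\vt|v(y)|^p)$.

To get \eqref{picone}, integrate $\Phi(x,y)|x-y|^{-N-ps}$ over $\{|\ell|>\e\}$ and use the symmetry in $x,y$. Each term is absolutely integrable, by \eqref{slow} and because $\sigma\int G^2f^2=\int|u|^p|x|^{-ps}<\infty$. Then let $\e\to0$, using Lemma \ref{lem:V} and monotone convergence.
\end{proof}

Let $\psi(r)=(N+ps)r^{N+ps}$ for $0<r<1$ and $\psi(r)=0$ for $r\ge1$, so that $\int_0^\infty\psi(r)\,dr/r=1$. We measure the energy of $u$ at the scale $e^{-t}$ by
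\[
m(t)=\Big(\frac1{\sigma\Lambda}\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,\psi\big(e^td(x,y)\big)\,dx\,dy\Big)^{1/2}.
\]
This function does not depend on $g$ or $T$. By dominated convergence, it is continuous and tends to $0$ as $t\to+\infty$.

\begin{Lemma}\label{lem:R}
For all $t_0\in\R$ and $j\in\mathbb Z$,
\begin{gather}
\int_\R(f-\bar f)^2\le\frac{C\cR}{T^2},\qquad G(t_0)^2\int_{t_0+j}^{t_0+j+1}\big(f-\bar f(t_0)\big)^2\le C(1+|j|)^4\cR,\label{poinc}\\
|m(t_0)-G(t_0)\bar f(t_0)|\le C\big(\bar f(t_0)+\sqrt\cR\big).\label{comp}
\end{gather}
If $|\{u\ne0\}|\le|B_1|$, then also
\begin{equation}\label{bdry}
\bar f(t_0)\le C\sqrt\cR/T\qquad\text{for }t_0\le0 .
\end{equation}
\end{Lemma}

\begin{proof}
The second term in \eqref{Phi}, Lemma \ref{alg} and symmetry give
\begin{equation}\label{low}
\Phi(x,y)\ge c\,\phi(x)^p\big(|v(x)|^{p/2}-|v(y)|^{p/2}\big)^2\qquad\text{for }1\le|\ell|\le6 .
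\end{equation}
In this range the density in \eqref{polar} is bounded below. By the triangle inequality in $L^2(d\omega\,d\omega')$,
\[
\iint_{1\le|t-t'|\le6}G(t)^2\big(f(t)-f(t')\big)^2dt\,dt'\le C\cR .
\]
The same bound holds for the integral over $|t-t'|\le2$: compare both $f(t)$ and $f(t')$ with $f(t'')$, and average over $t''\in[t+3,t+4]$. This gives the first estimate in \eqref{poinc}. The second follows by passing through consecutive unit intervals and using \eqref{slow}.

If $t_0\le0$, the shell $e^{1-t_0}<|y|<e^{2-t_0}$ has measure greater than $2|B_1|$. Under the assumption on $u$, $v$ vanishes on at least half of it. Integrating \eqref{low} over these $y$ and over $e^{-t_0-1}<|x|<e^{-t_0}$ gives \eqref{bdry}.

We turn to \eqref{comp}. For $\alpha\ell<0$, the first term in \eqref{Phi} and Lemma \ref{alg} give
\[
\Big(|u(x)-u(y)|^{p/2}-\big((1-\vt)|u(x)|\big)^{p/2}\Big)^2\le C\,\Phi(x,y).
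\]
Write $t=t_0+\vs$ and $\delta=d(\omega,e^{-\ell}\omega')$. On $\{(\vs,\ell):\alpha\ell<0\}$ consider the measure
\[
d\mathbb P=\frac2\Lambda\Big|2\sinh\frac{\alpha\ell}2\Big|^p\Big(\int_{\Sp}\frac{\psi(e^{-\vs}\delta)\,d\omega'}{(2\cosh\ell-2\,\omega\cdot\omega')^{\frac{N+ps}2}}\Big)d\vs\,d\ell ,
\]
which does not depend on $\omega$. Since $\psi$ is bounded, \eqref{polar} and the triangle inequality in $L^2$ yield
\begin{equation}\label{mP}
\bigg|m(t_0)-\Big\|f(t)\,G(t)\Big(\frac{1-\vt}{1-e^{\alpha\ell}}\Big)^{p/2}\Big\|_{L^2(\mathbb P)}\bigg|\le C\sqrt\cR .
\end{equation}
Integrating first in $\vs$ and using the formula for $\Lambda$, we see that $\mathbb P$ is a probability measure. For small $c$ we have $\psi(e^{-\vs}\delta)\le Ce^{-c|\vs|}(\delta^c+\delta^{-c})$, and $|1-e^{-\ell}|\le\delta\le1+e^{-\ell}$. By the bounds on $k$, the $\vs$-marginal of $\mathbb P$ therefore has density at most $Ce^{-c|\vs|}$.

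By \eqref{slow} and $G'\le2$,
\[
|\log\vt-\alpha\ell|\le\min\Big\{\frac{|\alpha\ell|}2,\ \frac{C|\ell|(1+|\ell|)}{G(t)}\Big\}.
\]
Hence $|\vt-e^{\alpha\ell}|\le e^{-|\alpha\ell|/2}|\log\vt-\alpha\ell|\le C(1-e^{\alpha\ell})/G(t)$. The function inside the norm in \eqref{mP} is thus $f(t_0+\vs)\big(G(t_0)+O(1+|\vs|)\big)$. By \eqref{poinc}, its distance in $L^2(\mathbb P)$ from the constant $G(t_0)\bar f(t_0)$ is at most $C(\bar f(t_0)+\sqrt\cR)$.
\end{proof}

We also need test functions. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $M\ge3$ let
\[
\eta_M(t)=\eta(t)\big(1-\eta(t/M)\big),\qquad u_M(x)=\eta_M(t)\,\phi(x).
\]
Then $u_M\in C_0^\infty(B_1\setminus\{0\})$ is radial and vanishes for $|x|\ge1/e$.

\begin{Lemma}\label{lem:test}
There is $C_T=C_T(N,p,s,T)$ such that, for every $g\in\cG_T$ and all sufficiently large $M$, the function $u=u_M$ satisfies
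\[
h_s(u_M)\le\sigma A\int_0^\infty g'^2+C_T,\qquad m\ge G_0-C_T\quad\text{on }[2,M-1].
\]
\end{Lemma}

\begin{proof}
Let $\hat p=\min\{p,2\}$. For $\alpha\ell<0$, both $1-\vt$ and $|v(x)-v(y)|$ are at most $\min\{1,C|\ell|\}$. By \eqref{Phi} and Lemma \ref{alg},
\[
\frac{\Phi(x,y)}{\phi(x)^p}\le C|\ell|^{p-\hat p}|v(x)-v(y)|^{\hat p}\le C|\ell|^p\int_0^1|\eta_M'(t+r\ell)|^{\hat p}dr .
\]
Using \eqref{polar} and \eqref{slow}, we get, for large $M$,
\[
\cR\le C\int_\R G^2|\eta_M'|^{\hat p}\,dt\le C\big(T^2+M^{1-\hat p}\sup G^2\big)\le CT^2 .
\]
Since $\bar f=1$ on $[2,M-1]$, the bound on $m$ follows from \eqref{comp}. Since $0\le f\le1$, \eqref{V} and \eqref{picone} give $h_s(u_M)\le\sigma\int P*G\,d\lambda+CT^2$. It remains to use $|P*G-AG_0|\le C$ and \eqref{lambda}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
By scaling, we take $R=1$. Since $r^{-N-ps}W(r)$ is nonincreasing, there is a measure $\pi\ge0$ on $[0,\infty)$ such that $W(r)=\int\psi(e^tr)\,d\pi(t)$ for all but countably many $r$. Thus, for any Borel function $Z$,
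\begin{equation}\label{cake}
\cE_W(u;\R^N)=\sigma\Lambda\int m^2\,d\pi,\qquad \int_0^\infty Z(t)^2W(e^{-t})\,dt=\int\langle Z^2\rangle\,d\pi,
\end{equation}
where $\langle Z^2\rangle(t)=\int_0^\infty Z(t+\vs)^2\psi(e^{-\vs})\,d\vs$. By approximation and Fatou's lemma, $(H_\theta)$ extends to Lipschitz functions that vanish on $(-\infty,0]$ and are eventually constant. We prove each part for all sufficiently large $T_*$.

\smallskip
\emph{Part (1).} We claim that, for a suitable $T=T(N,p,s)$ and every $u\in\cD(\Omega)$, there is a nondecreasing, eventually constant Lipschitz function $\tilde g$ with $\tilde g(0)=0$ and
\begin{equation}\label{dom}
\sigma A\int_0^\infty\tilde g'^2\le h_s(u),\qquad m(t)\le\tilde g\big(\tau_T(t)+T\big)\quad\text{for }t\ge0 .
\end{equation}

If $m=0$ on $[0,\infty)$, take $\tilde g=0$. Otherwise let $g$ be the least concave majorant of the function equal to $0$ on $[0,T)$ and to $m\circ\tau_T^{-1}$ on $[T,\infty)$. The claim is homogeneous in $u$, so by (M) we may assume that $g\in\cG_T$. Then
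\[
m\le G_0\ \text{ on }[0,\infty),\qquad m=G_0\quad\lambda\text{-almost everywhere}.
\]
We apply the preceding lemmas with this $g$. For large $T_0$, \eqref{comp} and \eqref{bdry} imply
\begin{equation}\label{fbar}
\bar f\le C\big(1+\sqrt\cR/T\big)\quad\text{on }\R .
\end{equation}
We estimate the contributions of the three terms of \eqref{V} to \eqref{picone}. First, by \eqref{poinc} and \eqref{fbar},
\[
\int|E|f^2\le2\|E\|_{L^1}\sup\bar f^{\,2}+2\|E\|_{L^\infty}\int(f-\bar f)^2\le C\Big(1+\frac\cR{T^2}\Big).
\]
Second, $G(t)\le CT(1+|t|)$, so \eqref{poinc} and \eqref{bdry} with $t_0=0$ give
\[
\int GPf^2\le\frac{C\cR}T .
\]
Third, suppose that $m(t_0)=G_0(t_0)$. By \eqref{comp} and \eqref{fbar}, $G(t_0)|\bar f(t_0)-1|\le C(1+\sqrt\cR)$. Using $f^2\ge1-2|f-1|$, \eqref{slow} and \eqref{poinc}, we find
\[
P*(Gf^2)(t_0)\ge P*G(t_0)-2\,P*(G|f-1|)(t_0)\ge AG_0(t_0)-C(1+\sqrt\cR).
\]
Since $P$ is even, \eqref{lambda} gives
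\[
\int G\,(P*\lambda)f^2\,dt=\int P*(Gf^2)\,d\lambda\ge A\int_0^\infty g'^2-C(1+\sqrt\cR).
\]
Altogether, for large $T_0$,
\[
h_s(u)\ge\sigma A\int_0^\infty g'^2+\cR-C\Big(1+\sqrt\cR+\frac\cR T\Big)\ge\sigma A\int_0^\infty g'^2-C_1,
\]
where $C_1=C_1(N,p,s)$ does not depend on $T\ge T_0$.

Now fix $T=\max\{T_0,2C_1/(\sigma A)\}$ for the rest of the paper. Put $\tilde g(r)=r/2$ on $[0,2T]$ and $\tilde g(r)=g(r-T)$ for $r\ge2T$. Then $\int\tilde g'^2=\int g'^2-T/2$, and \eqref{dom} follows.

Let $T_*\ge2T+|b|\log T$ and $Z(t)=\tilde g(\tau(t)+T_*)$. By \eqref{tau}, \eqref{dom} and the monotonicity of $\tilde g$ and $\tau_T$, we have $m(t)\le Z(t+\vs)$ for all $t,\vs\ge0$. Hence $m^2\le\langle Z^2\rangle$. From \eqref{cake} and $(H_{T_*})$ we conclude that
\[
\cE_W(u;\R^N)\le\sigma\Lambda\kappa\int_0^\infty\tilde g'^2\le h_s(u).
\]

\smallskip
\emph{Part (2).} Let $L_0\ge T+3$ be a constant to be chosen, and put $L=L_0+C_T/(\sigma A)$. Take $\zeta\in C_0^\infty(0,\infty)$, $\zeta\not\equiv0$. Let $g_1$ be the least concave majorant on $[0,\infty)$ of $z=|\zeta(\cdot-L)|$, extended by zero to $\R$. Multiplying $\zeta$ by a constant, we may assume that $g_1\in\cG_L$. By (M), $\int_0^\infty g_1'(g_1-z)'=\int(g_1-z)\,d(-g_1'')=0$. Therefore
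\[
\int\zeta'^2=\int g_1'^2+\int(g_1'-z')^2\ge\int g_1'^2+L .
\]
Let $g(r)=\min\{r,L_0\}+g_1(r-L_0)$. Then $g\in\cG_T$ and $\int g'^2=L_0+\int g_1'^2$. For large $M$, Lemma \ref{lem:test} and the choice of $L$ give
\begin{equation}\label{upper}
h_s(u_M)\le\sigma A\int\zeta'^2 .
\end{equation}

Let $T_*\ge L+L_0+|b|\log T$ and $Z(t)=|\zeta(\tau(t)-T_*)|$. By \eqref{tau},
\[
Z(t)\le g_1\big(\tau_T(t)-L_0\big)=(G_0(t)-L_0)_+,\qquad t\ge0 .
\]
Define $t_1\ge2$ by $\tau_T(t_1)=L_0$. Take $M>t_1+1$ so large that $Z=0$ on $[M-1,\infty)$. For $t_1\le t\le M-1$, the bound $G_0'\le2$ and Lemma \ref{lem:test} give
\[
\langle Z^2\rangle(t)^{1/2}\le G_0(t)-L_0+C\le m(t),
\]
provided that we fix $L_0\ge C+C_T$. So $\langle Z^2\rangle\le m^2$ on $[t_1,\infty)$.

Let $m_1$ be defined like $m$, with the integral restricted to $B_1\times B_1$. Since $u_M=0$ outside $B_{1/e}$ and $d\ge|x-y|$, we have $m_1=m$ on $[2,\infty)$. On $[0,t_1]$ the function $e^{-(N+ps)t}m_1(t)^2$ is nonincreasing, while $e^{-(N+ps)t}\langle Z^2\rangle(t)$ is constant because $Z=0$ there. Hence $\langle Z^2\rangle\le m_1^2$ on all of $[0,\infty)$. By \eqref{cake}, the hypothesis and \eqref{upper},
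\[
\sigma\Lambda\int_0^\infty Z^2\,W(e^{-t})\,dt\le\sigma\Lambda\int m_1^2\,d\pi=\cE_W(u_M;B_1)\le\sigma A\int\zeta'^2 .
\]
This is $(H_{-T_*})$.
\end{proof}

What remains of Theorem \ref{th:series} is one-dimensional. We use the calculus of iterated logarithms from \cite{FT,BFT}.

\begin{proof}[\bf Proof of Theorem \ref{th:series}]
Evaluate $X_j$ and $\Pi_j$ at $Re^{-t}/D$, and regard them as functions of $t\ge0$. Then $X_1=(L+t)^{-1}$ with $L=1+\log(D/R)$. With $S_n=\sum_{j\le n}\Pi_j$ and $W_n=\sum_{j\le n}\Pi_j^2$, we have
\begin{equation}\label{logs}
(\log X_j)'=-\Pi_j,\qquad \Pi_j'=-S_j\Pi_j,\qquad -2S_n'=S_n^2+W_n .
\end{equation}
If $L\ge3$, the inequality $\log(1+2/j)\ge2/(j+1)$ gives $X_j\le j/(j+2)$ by induction. So $\Pi_j/X_1\le6/((j+1)(j+2))$. By dominated convergence, $S_n\le\frac54X_1$ for all $n$ and $t$ once $L$ is large. In particular $e^{(N+ps)t}\Pi_j^2$ is nondecreasing, so each $\Pi_j^2$, cut off at $R$, is an $R$-weight.

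Put $w(t)=1+b_+/(1+t)$, $z=X_1^{3/2}(1+t)^{-1/4}$ and $Y=\frac12S_n+z$. If $L$ is large in terms of $N,p,s$, then
\[
S_n+z\le\tfrac32X_1,\qquad Y\le X_1\le1/T_*,\qquad z\ge X_1^{7/4}\ge4b_+Y^2 .
\]
By \eqref{logs},
\[
-Y'-wY^2=\frac{W_n}4+z\Big(\frac32X_1-S_n-z\Big)+\frac{z-4b_+Y^2}{4(1+t)}\ge\frac{W_n}4 .
\]
Given $\zeta\in C_0^\infty(0,\infty)$, let $Z(t)$ be the integral of $|\zeta'|$ over $[0,\,T_*+t+b_+\log(1+t)]$. Then $Z$ is bounded and $Z(t)\ge|\zeta(\tau(t)+T_*)|$. Using $Z'^2/w\ge2YZZ'-wY^2Z^2$ and integrating by parts, we get
\begin{align*}
\int_0^\infty\zeta'^2&\ge\frac{Z(0)^2}{T_*}+\int_0^\infty\frac{Z'^2}w\,dt\\
&\ge\Big(\frac1{T_*}-Y(0)\Big)Z(0)^2+\int_0^\infty(-Y'-wY^2)Z^2\,dt\ge\frac14\int_0^\infty W_nZ^2\,dt .
\end{align*}
So $\frac\kappa4W_n$ satisfies $(H_{T_*})$. Theorem \ref{th:main}(1) and monotone convergence give \eqref{series}.

For the optimality, suppose that $0\in\Omega$ and that the inequality holds on $\Omega\times\Omega$ with the weight $\frac\kappa4(W_n+\e\Pi_n^2)$, $\e>0$. Decrease $R$, keeping $D$ fixed, so that $B_R\subset\Omega$. Theorem \ref{th:main}(2) and a change of variable give
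\[
\frac14\int(W_n+\e\Pi_n^2)Z^2\,dt\le\int\frac{Z'^2}{\tau'}\,dt\le\int\Big(1+\frac Ct\Big)Z'^2\,dt
\]
for all smooth $Z$ whose support is compact and far enough to the right. Take $Z=\Pi_n^{-1/2}\varphi(-\log X_n-i)$, with $\varphi\in C_0^\infty(\R)$ and $i$ large. By \eqref{logs}, $(\Pi_n^{-1/2})''=-\frac14W_n\Pi_n^{-1/2}$, and so
\[
\int\Big(Z'^2-\frac{W_n}4Z^2\Big)dt=\int_\R\varphi'^2,\qquad \int\Pi_n^2Z^2\,dt=\int_\R\varphi^2 .
\]
Also $Z'^2=O(t^{-2}/\Pi_n)=O(t^{-1/2})$ uniformly in $i$, so $\int Z'^2\,dt/t\to0$ as $i\to\infty$. We obtain $\e\int\varphi^2\le4\int\varphi'^2$ for all $\varphi\in C_0^\infty(\R)$, which is false.
\end{proof}

\begin{remark}
Theorems \ref{th:series} and \ref{th:main} also hold with the Caffarelli--Kohn--Nirenberg weights of \cite{AB}. Let $-ps<\beta<N$ and $2\beta\ne N-ps$, and take $u\in C_0^\infty(\Omega\setminus\{0\})$. Replace $dx\,dy$ by $|x|^{-\beta}|y|^{-\beta}dx\,dy$ and $|x|^{-ps}$ by $|x|^{-ps-2\beta}$, and define $\Lambda,\kappa,b$ with $\alpha=(N-ps-2\beta)/p$. Then \eqref{polar} is unchanged and $0<p|\alpha|<N+ps$. Nothing else about $\alpha$ was used in the proofs. The constants now depend on $\beta$ as well.
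\end{remark}

\section{Applications}\label{sec:appl}

In this section $d=|x-y|$, and $\Omega$ is an open set of finite measure that contains the origin. We begin with the sharp modulus of continuity of functions with bounded deficit.

\begin{Theorem}\label{th:mod}
As $\rho\to0$,
\[
\sup_{\substack{u\in\cD(\Omega)\\ h_s(u)\le1}}\ \iint\limits_{|x-y|<\rho}|u(x)-u(y)|^p\,dx\,dy=\frac{\rho^{N+ps}}{\kappa(N+ps)}\Big(\log\frac1\rho+b\log\log\frac1\rho+O(1)\Big).
\]
\end{Theorem}

\begin{proof}
Fix $R$ and $\theta$. Let $W=a\,\psi(\cdot/\rho)$ and $t_\rho=\log(R/\rho)$, with $\rho$ small. The left side of $(H_\theta)$ is
\[
a\int_0^\infty\zeta\big(\tau(t_\rho+\vs)+\theta\big)^2\psi(e^{-\vs})\,d\vs .
\]
Use $\zeta(r)^2\le r\int\zeta'^2$ in one direction, and the function $\zeta(r)=\min\{r_+,\tau(t_\rho)+\theta\}$ in the other. This shows that the largest $a$ for which $(H_\theta)$ holds is $\kappa/(\tau(t_\rho)+O(1))$. Now apply Theorem \ref{th:main}(1) with $|B_R|=|\Omega|$, and Theorem \ref{th:main}(2) with $B_R\subset\Omega$.
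\end{proof}

If Theorem \ref{th:main} were true for another pair $(\kappa,b)$, the same proof would give this expansion with that pair. So the constants $\kappa$ and $b$ in \eqref{const} are the only possible ones.

We now return to inequality \eqref{eq:AB}. The number $j_0$ enters through a reduction to the unit disc, as in \cite{BV}.

\begin{Theorem}
Let $\Omega$ be bounded, and let $C(q)$ be the best constant in \eqref{eq:AB}. Then
\[
\lim_{q\uparrow p}\frac{C(q)}{(p-q)^2}=\frac{\kappa\,j_0^2\,s^2}4 .
\]
\end{Theorem}

\begin{proof}
Let $\e=(p-q)s$ and $W(r)=ar^\e$ for $r<R$. Then $(H_\theta)$ reads
\[
aR^\e\int_0^\infty\zeta(\tau(t)+\theta)^2e^{-\e t}\,dt\le\kappa\int_0^\infty\zeta'^2 .
\]
Let $a_\e$ be the largest $a$ for which this holds. We apply Theorem \ref{th:main} with $R>\operatorname{diam}\Omega$ in part (1), and with $B_R\subset\Omega$ in part (2). It then suffices to prove that $a_\e/\e^2\to\kappa j_0^2/4$ for all fixed $R$ and $\theta$.

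The first Dirichlet eigenvalue of the unit disc is $j_0^2$. Writing the radial variable as $e^{-r/2}$, we get the sharp inequality
\begin{equation}\label{disc}
\frac{j_0^2}4\int_0^\infty\zeta^2e^{-r}\,dr\le\int_0^\infty\zeta'^2,\qquad \zeta\in C_0^\infty(0,\infty).
\end{equation}
Testing $(H_\theta)$ with $\zeta(\e\,\cdot)$ and using Fatou's lemma gives $\limsup a_\e/\e^2\le\kappa j_0^2/4$.

Conversely, for $\delta>0$ choose $C_\delta>0$ with $\tau(t)+\theta\le(1+\delta)t+C_\delta$. Put $\zeta_1(r)=\int_0^r|\zeta'|$. By approximation, a rescaled form of \eqref{disc} applies to $\zeta_1$. Since $\zeta_1$ is nondecreasing and $\zeta_1\ge|\zeta|$,
\[
\int_0^\infty\zeta(\tau+\theta)^2e^{-\e t}dt\le\frac{e^{\e C_\delta}}{1+\delta}\int_0^\infty\zeta_1^2\,e^{-\frac{\e r}{1+\delta}}dr\le\frac{4(1+\delta)e^{\e C_\delta}}{j_0^2\,\e^2}\int_0^\infty\zeta'^2 .
\]
Let $\e\to0$ and then $\delta\to0$.
\end{proof}

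Finally, we drop all assumptions on the translation invariant kernel. The resulting condition is of Muckenhoupt type \cite{Mu}. Write $\Delta_zu=u(\cdot+z)-u$.

\begin{Theorem}
Let $\nu$ be a nonnegative Borel measure on $\R^N\setminus\{0\}$. There is $a>0$ such that
\begin{equation}\label{nu}
h_s(u)\ge a\int\|\Delta_zu\|_{L^p(\R^N)}^p\,d\nu(z)\qquad\text{for all }u\in\cD(\Omega)
\end{equation}
if and only if
\begin{equation}\label{cond}
\int\min\{1,|z|^{ps}\}\,d\nu<\infty\qquad\text{and}\qquad\limsup_{\rho\to0}\ \log\frac1\rho\int_{|z|<\rho}|z|^{ps}\,d\nu<\infty .
\end{equation}
\end{Theorem}

\begin{proof}
Here constants may also depend on $\nu$ and $\Omega$. Condition \eqref{cond} is invariant under dilations.

Assume \eqref{cond}, and dilate so that $|\Omega|\le|B_1|/2$. By \eqref{dom}, $m\le Z$ on $[0,\infty)$ for a nondecreasing Lipschitz function $Z$ with $Z(0)^2+\int_0^\infty Z'^2\le Ch_s(u)$. Since $u$ vanishes on at least half of every unit ball, $\|u\|_p^p\le Cm(0)^2\le Ch_s(u)$. This takes care of the region $|z|\ge1$.

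For $|z|=e^{-t}<1$, average the inequality $\|\Delta_zu\|_p\le\|\Delta_{z'}u\|_p+\|\Delta_{z-z'}u\|_p$ over $z'\in B_{|z|/2}(z/2)$. This gives $\|\Delta_zu\|_p^p\le C|z|^{ps}m(t)^2$. By \eqref{cond}, $\int_{|z|<e^{-t}}|z|^{ps}d\nu\le C/(1+t)$ for $t\ge0$. Fubini's theorem and the classical Hardy inequality now give
\[
\int_{|z|<1}\|\Delta_zu\|_p^p\,d\nu\le CZ(0)^2+C\int_0^\infty\frac{ZZ'}{1+t}\,dt\le C\Big(Z(0)^2+\int_0^\infty Z'^2\Big)\le Ch_s(u).
\]

Assume \eqref{nu}, and dilate so that $B_1\subset\Omega$. Testing with one nonzero function shows that $\nu$ is finite outside each neighbourhood of the origin. For $L\ge T$, apply Lemma \ref{lem:test} with $g(r)=\min\{r,L\}$. For large $M$ we have $h_s(u_M)\le CL$, and $u_M=L^{2/p}|x|^{-\alpha}$ for $e^{-M}\le|x|\le e^{-2L-1}$. If $|z|<e^{-2L-3}$, integration over $2|z|<|x|<3|z|$ gives
\[
\liminf_{M\to\infty}\|\Delta_zu_M\|_p^p\ge cL^2|z|^{ps}.
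\]
By Fatou's lemma, $\int_{|z|<e^{-2L-3}}|z|^{ps}\,d\nu\le C/L$ for all $L\ge T$. This proves \eqref{cond}.
\end{proof}

\end{document}
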